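\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\sech}{sech}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\title{Resonance crossing and energy growth for the billiard in a time-dependent ellipse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a particle in an ellipse whose semi-axes vary periodically in time. Dettmann, Fain and Turaev proved Fermi acceleration after adding a quartic deformation of size $\delta\ne0$, for initial energies of order at least $1/|\delta|$. We show that the deformation is unnecessary. If the semi-axes are $C^4$ and the eccentricity is not constant, then for every small $\delta$, zero included, there is a trajectory with energy at least $c\,t^2\exp(c|\delta|t)$. Its initial energy is bounded independently of $\delta$. The proof minimises the action over the collision times and maximises it over the collision points. A second argument, based on two-pulse homoclinic orbits, treats constant eccentricity. It follows that a non-circular ellipse with analytic periodic semi-axes has Fermi acceleration if and only if it moves.
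\end{abstract}

\section{Introduction and main results}

A particle in a billiard with a periodically moving boundary gains or loses energy at each collision. One speaks of Fermi acceleration if the energy tends to infinity along some trajectory. Loskutov, Ryabov and Akinshin \cite{LRA} conjectured that chaos in the frozen billiard produces acceleration. Gelfreich and Turaev \cite{GT} constructed exponentially accelerating orbits from a horseshoe of the frozen billiard. Growth faster than exponential is impossible \cite{GRT}. In the opposite direction, the energy stays bounded in a smoothly breathing circle \cite{KP}.

The ellipse is integrable, so it has no horseshoe, and unlike the circle it has no integral that survives the driving. Lenz, Diakonos and Schmelcher \cite{LDS} observed acceleration in it numerically. Itin and Neishtadt \cite{IN} described, by perturbation theory and simulation, how passages through resonances change its adiabatic invariants. The closest rigorous result that we know is due to Dettmann, Fain and Turaev \cite{DFT}. They considered the table bounded by the oval
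\begin{equation}\label{table}
\frac{x^2}{a^2(t)}+\frac{y^2}{b^2(t)}=1+\frac{2\delta y^4}{b^4(t)},
\end{equation}
where $a,b\in C^5$ and $a/b$ has a nondegenerate critical point. For small $\delta\neq0$ they found orbits whose energy $\mathcal E$ grows to infinity from any level above $C/|\delta|$. Their result gives no rate and does not cover the ellipse itself. We prove the following.

\begin{theorem}\label{T1}
Let $0<b(t)<a(t)$ be $C^4$ functions with a common period, and suppose that $a/b$ is not constant. There are $\delta_0,c,C>0$ with the following property. For every $|\delta|\le\delta_0$, including $\delta=0$, and every $\mathcal E_0\ge C$, the billiard in \eqref{table} has a trajectory with $\mathcal E_0/2\le\mathcal E(0)\le\mathcal E_0$ and
\[
\mathcal E(t)\ge c\,(\mathcal E_0+t^2)\exp(c|\delta|t)\qquad\text{for all }t\ge0 .
\]
\end{theorem}

When $a/b$ is constant, most of the phase space at high energy is expected to be filled by invariant tori \cite{IN}. Acceleration still occurs.

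\begin{theorem}\label{T2}
Let $\delta=0$, let $a/b>1$ be constant, and let $a$ be periodic and $C^\infty$. Suppose that $a^3\ddot a$ has a local minimum at which some derivative of positive order is nonzero. Then there is a trajectory with $\mathcal E(t)\to\infty$.
\end{theorem}

If $a^3\ddot a$ is constant, then $\ddot a$ has constant sign, so the periodic function $a$ is constant. The two theorems therefore settle the analytic case.

\begin{corollary}
Let $0<b(t)<a(t)$ be real-analytic with a common period. The billiard in the ellipse with these semi-axes has a trajectory with $\mathcal E(t)\to\infty$ if and only if $a$ and $b$ are not both constant.
\end{corollary}

Two questions are left open. We do not treat the $C^\infty$ ellipses of constant eccentricity for which $a^3\ddot a$ is flat at every local minimum. We also do not claim that the rate $t^2$ is optimal at $\delta=0$.

The orbits of Theorem \ref{T1} alternate between long stays near the major axis and excursions lasting less than one period. An excursion crosses the separatrix and a dense set of resonances, and we do not try to follow it by perturbation theory. Instead we minimise the action over the collision times and maximise the result over the collision points. Maximisers turn out to obey the adiabatic approximation, and to cross one chosen resonance with a phase that avoids a fixed interval. A penalty that varies only in this interval forces the speed to increase without changing the equations of motion.

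The use of such a penalty follows Mather's construction of connecting orbits \cite{Ma}. The exclusion of phases is an argument of converse KAM type \cite{MP}. The pendulum equation at a resonance is classical; see \cite{IN}. Detecting non-constant Melnikov sums by their complex poles comes from \cite{DR,PR}. For Theorem \ref{T2} we use the invariant cylinder of \cite{DFT}, together with the recurrence argument of Gidea, de la Llave and Seara \cite{GLS}.

Section 2 collects facts about the static ellipse. Section 3 sets up the variational problem, and Section 4 describes its maximisers. Both theorems are proved in Section 5. Two explicit computations are deferred to the appendices.

\section{Static elliptic billiard}

Let $\gamma(\varphi)=(\cos\varphi,b\sin\varphi)$ with $0<b<1$, and let $e=\sqrt{1-b^2}$. We write the $n$-th collision point as $(-1)^n\gamma(\varphi_n)$. Motion along the major axis then corresponds to a constant sequence in $\pi\Z$. The chord length
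\[
\ell(\varphi,\varphi')=|\gamma(\varphi)+\gamma(\varphi')|,\qquad|\varphi'-\varphi|<\pi,
\]
satisfies $\partial_1\partial_2\ell>0$. The classical first integral is
\begin{equation}\label{nu}
\nu=(\partial_1\ell)^2-e^2\sin^2\varphi=(\partial_2\ell)^2-e^2\sin^2\varphi'=(Q\times p)^2-e^2p_2^2=b^2-|\gamma'|^2\sin^2\vartheta .
\end{equation}
Here $Q$ is a point of the chord, $p$ is its unit direction, $\vartheta$ is the reflection angle, and $|\gamma'|^2=b^2+e^2\sin^2\varphi$.

For $0\le\nu<b^2$ put
\[
S(\varphi)=\int_0^\varphi\sqrt{\nu+e^2\sin^2u}\,du,\qquad \mu=S(\pi)/\pi\ \ge 2e/\pi .
\]
The equation $\partial_1\ell(\varphi,f_\nu(\varphi))=S'(\varphi)$ defines an increasing homeomorphism $f_\nu$, which is the billiard map on an invariant curve. The separatrix map $f_0$ fixes $\pi\Z$. On $(0,\pi)$ it multiplies $\tan(\varphi/2)$ by $(1+e)/(1-e)$. We use $\mu$ as the parameter and write $S=S_\mu$. For $0\le\mu<2e/\pi$ we set $S_\mu=\frac{\pi\mu}{2e}S_{2e/\pi}$ and $\nu=0$.

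\begin{lemma}\label{cal}
There is a $C^1$ function $\alpha(\mu,e)$, equal to $2$ for $\mu\le2e/\pi$, such that
\[
D(\varphi,\varphi'):=\alpha-\ell(\varphi,\varphi')-S_\mu(\varphi')+S_\mu(\varphi)\ge0 .
\]
For $\mu\ge2e/\pi$, equality means $\varphi'=f_\nu(\varphi)$. For $\mu<2e/\pi$, it means $\varphi=\varphi'\in\pi\Z$. Call a sequence \emph{calibrated} if $D=0$ at each step. Along calibrated sequences, the averages of $\ell$ and $\partial_e\ell$ converge to $\alpha-\mu\alpha_\mu$ and $\alpha_e$, locally uniformly in $(\mu,e)$.
\end{lemma}

\begin{proof}
Let $\mu\ge2e/\pi$. On the graph of $f_\nu$ we have $\partial_2\ell=-S'(\varphi')$ by \eqref{nu}. So $\ell+S(\varphi')-S(\varphi)$ is constant there, and we call the constant $\alpha$. By the twist condition, $\partial_1D$ has the sign of $f_\nu(\varphi)-\varphi'$. This gives the inequality and its equality case. For smaller $\mu$, the function $D$ is a convex combination of $2-\ell$ and the function $D$ for $\mu=2e/\pi$.

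Thus $\alpha$ is the maximum of $\int(\ell+\mu(\varphi'-\varphi))$ over probability measures with equal marginals modulo $\pi$. The maximising measures are those carried by $\{D=0\}$. Each directional derivative of $\alpha$ is the maximum, over these measures, of the integral of the corresponding derivative of the integrand.

For $\mu>2e/\pi$ the function $\alpha$ is analytic, and otherwise the maximising measure is unique. In both cases every maximising measure gives $\int(\varphi'-\varphi)=\alpha_\mu$ and $\int\partial_e\ell=\alpha_e$. Limits of maximising measures are maximising, and so are limits of empirical measures of long calibrated sequences. This proves the remaining assertions.
\end{proof}

Let $\nu>0$. Differentiating $D(\varphi,f_\nu(\varphi))=0$ in $\mu$ shows that $f_\nu$ is the translation by $\alpha_\mu$ in the \emph{angle variable} $\psi=\partial_\mu S_\mu(\varphi)$.

\begin{lemma}\label{res}
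Suppose that $\alpha_\mu=\omega:=\pi/q$ with $q\ge2$ an integer. Put $d=\psi'-\psi-\omega$. Then $D=\frac12k(\psi)d^2+O(d^3)$ with $k>0$, and
\[
\frac1q\sum_{n=0}^{q-1}\frac1{k(y+n\omega)}=\alpha_{\mu\mu}=:\frac1{\bar k}\qquad\text{for every }y .
\]
Moreover, $\Sigma(y)=\sum_{n=0}^{q-1}\sin^2\varphi(y+n\omega)$ is not constant.
\end{lemma}

\begin{proof}
In the angle variable, $k=\partial_1\partial_2\ell>0$ and $\partial_\psi\partial_\mu S=1$. An orbit on the curve with parameter $\mu+\xi$ therefore has $k(\psi_n)d_n=\xi+O(\xi^2)$. Over $q$ steps it also has $\sum d_n=q\alpha_{\mu\mu}\xi+O(\xi^2)$. This gives the formula for $\bar k$.

Next, $\cos\varphi=\sn(K-2K\psi/\pi)$, with modulus $e/\sqrt{e^2+\nu}$ and quarter-period $K$. The $q$ terms of $\Sigma$ have their complex poles at different points, so $\Sigma$ is not constant.
\end{proof}

\section{Time-dependent perturbed elliptic billiard}

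From here to the end of Section 5.1, the ratio $a/b$ is not constant.

\subsection{The action}

Put $Q=(x,y)/a$. The action of a free flight of duration $\Delta t$ is
\[
\frac{|a'Q'-aQ|^2}{2\Delta t}=\frac{aa'|Q'-Q|^2}{2\Delta t}+\frac{a'-a}{2\Delta t}\,\bigl(a'|Q'|^2-a|Q|^2\bigr),
\]
where primes refer to the end of the flight. Introduce the new time $c_0\int dt/a^2$, with $c_0$ chosen to make the period $1$. Its increment is $c_0\Delta t\,(1+O(\Delta t^2))/(aa')$.

From now on $t$ denotes the new time, $b(t)$ the ratio of the semi-axes, and $e(t)$ the eccentricity. The boundary becomes
\[
\gamma(\varphi,t)=r_\delta(\varphi)(\cos\varphi,b(t)\sin\varphi),\qquad r_\delta=1+\delta\sin^4\varphi+O(\delta^2),
\]
where $r_\delta$ is analytic, even and $\pi$-periodic, with $r_\delta(0)=1$. Up to a constant factor and telescoping terms, the action of a flight is
\begin{equation}\label{h}
h=\frac{\ell^2}{2(t'-t)}+(t'-t)R(\varphi,t;\varphi',t'),\qquad \ell=|\gamma(\varphi,t)+\gamma(\varphi',t')| ,
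\end{equation}
with $R\in C^2$. Both $\ell$ and $R$ are invariant when $(\varphi,\varphi')$ changes sign or is translated by $(\pi,\pi)$.

By subtracting the telescoping term $\int_t^{t'}R(0,s;0,s)\,ds$ we arrange that $R(0,t;0,t')=O(t'-t)$. We also cut $R$ off for $t'-t\ge1$, which does not affect fast orbits.

Write $A=\sum h_n$, $\Delta t_n=t_{n+1}-t_n$ and $w_n=\ell_n/\Delta t_n$. Stationarity of $A$ in $(\varphi_n,t_n)$ says that a collision preserves the tangential velocity and the modulus of the normal velocity relative to the wall. Hence a critical sequence with $\ell_n$ bounded below and $w_n$ large is a billiard trajectory. Its physical speed is $c_0w_n/a+O(1)$.

\subsection{Admissible configurations}

In this section and in Section 4, $c$ and $C$ denote positive constants that depend only on the original functions $a,b$. We make four choices, in order.

\begin{enumerate}
\item Fix $\rho\in(0,\pi/4)$ such that $f_0(\varphi)-\varphi\le\pi-3\rho$ at all times. Fix a small $\theta>0$, depending only on $a,b$. Along an orbit of $f_0$ we have $\sum\sin^2\varphi_n\le C$. We can therefore fix an integer $M$, and then $\nu_1>0$, with the following property. Every calibrated sequence with $\nu\le\nu_1$ has increments at most $\pi-2\rho$, and its sums of $\sin^2\varphi_n$ over $M$ consecutive indices are at most $\theta M/2$.

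\item Fix a regular value $e_*$ of $e(t)$ slightly above $\min e$, and put $\mu_*=2e_*/\pi$. The function $\alpha/\mu$ decreases strictly in $\mu$, because $\alpha-\mu\alpha_\mu$ is a mean chord length. So we may define $\mu(e)$ by
\begin{equation}\label{ad}
\alpha(\mu(e),e)/\mu(e)=2/\mu_* .
\end{equation}
For $e\ge e_*$ we have $\mu(e)=\mu_*$. For $e<e_*$ the corresponding $\nu$ is positive. We take $e_*$ so close to $\min e$ that this $\nu$ never exceeds $\nu_1/2$.

\item For $e<e_*$ the rotation number $\alpha_\mu(\mu(e),e)$ is positive and analytic, and it tends to $0$ as $e\to e_*$. Consider a time at which $e$ decreases through $e_*$. Shortly after it there is a time $t_r$, with $\dot e(t_r)<0$, at which the rotation number crosses a value $\omega=\pi/q$ upwards. Fix $t_r$ and $q$. Constants that also depend on the choices made so far are written $C_q$.

\item Fix $\eta>0$ such that $C_q\eta$ is much smaller than $\theta$ and $\rho$, and such that $t_r$ is the only such crossing, in either direction, within distance $4\eta$.
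\end{enumerate}

The last parameter is a small $\beta>0$. Take $v_1$ and $\delta$ with $v_1^{-1}+|\delta|\le\beta^{10}$. Starting from $\tau_0=t_r-\eta$ and $\bar N_0=0$, define
\begin{gather*}
\eps_j=v_j^{-1}+|\delta|,\qquad T_j=\lceil\beta^{-3}\eps_j^{-1/2}\rceil,\qquad v_{j+1}=v_j(1+1/T_j),\\
\tau_j=\tau_{j-1}+T_j,\qquad \bar N_j=\bar N_{j-1}+\lfloor v_jT_j/2\rfloor .
\end{gather*}
Then $\beta^{-8}\le T_j\le2v_j^{4/5}$ and $T_{j+1}=T_j+O(1)$. We shall construct an orbit whose speed is close to $v_j$ between the times $\tau_{j-1}$ and $\tau_j$.

Constants in $O(\cdot)$ may depend on choices 1--4. The symbol $o(1)$ denotes a quantity tending to $0$ with $\beta$, uniformly in $v_1$, $\delta$, $j$ and the configuration. We often omit the index $j$ from $v_j,\eps_j,T_j$.

We adapt the boundary coordinate to the resonance. For $t$ near $t_r$, let $\varphi=\Theta(\psi,t)$ be the inverse of the angle variable on the curve with rotation number $\omega$ of the frozen ellipse. Choose a smooth function $\zeta$ such that
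\begin{itemize}
\item $\zeta(t)=t-\tau_j-\eta$ when $|t-\tau_j-\eta|\le2\eta$, for $1\le j\le J$;
\item $\zeta=0$ outside the \emph{zones} $|t-\tau_j-\eta|\le4\eta$;
\item $|\zeta'|\le C$ and $|\zeta''|\le C/\eta$.
\end{itemize}
Here $J$ is a fixed integer, and all estimates will be uniform in $J$. Define coordinates $x$ and $\psi$ on the boundary by
\[
\varphi=\Theta(\psi,t_r+\zeta(t)),\qquad x=\Theta(\psi,t_r).
\]
Thus $x=\varphi$ outside the zones, and $|x-\varphi|\le C_q\eta$ everywhere. Time derivatives are taken at fixed $x$, or equivalently at fixed $\psi$.

Let $t^-<t_r<t^+=t^-+1$ be times at which $e$ is maximal. A \emph{configuration} consists of a sequence $x_n$, $0\le n\le\bar N_{J+1}$, and real numbers $N_1,\dots,N_J$. Set $N_0=0$ and $N_{J+1}=\bar N_{J+1}$. The \emph{blocks} are the intervals
\[
I_j=N_j+\tfrac12v_j\,[t^--t_r,\ t^+-t_r],\qquad 1\le j\le J .
\]
The indices between $I_{j-1}$ and $I_j$ form the $j$-th \emph{gap}; the first and last gaps extend to the ends of the sequence. A configuration is \emph{admissible} if the following conditions hold.
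\begin{itemize}
\item[(A1)] $|x_{n+1}-x_n|\le\pi-\rho$ for all $n$.
\item[(A2)] Every sum of $\sin^2x_n$ over $M$ consecutive indices is at most $\theta M$.
\item[(A3)] There are integers $k_j$ with $|x_n-\pi k_j|\le v_j^{-2}$ in the $j$-th gap. Also $x_0=0$, and the last term lies in $\pi\Z$.
\item[(A4)] $|N_j-\bar N_j|\le3qv_j$.
\end{itemize}
The admissible configurations form a nonempty compact set.

\subsection{Minimisation over the collision times}

For a sequence $t_n$, let $t(s)$ be its piecewise linear interpolation, and likewise for other sequences. Define
\[
\hat A(x,N)=\min\{A(x,t):\ t_n\text{ increasing},\ t(N_j)=\tau_j\text{ for }0\le j\le J+1\}.
\]

\begin{lemma}\label{time}
For an admissible configuration the minimiser is unique, and it has the following properties.

\textup{(i)} Between $N_{j-1}$ and $N_j$ we have $|w_n/v_j-1|\le C\theta$. In the $j$-th gap, $w_n=v_j(1+o(1))$. If $|n-N_j|\ge1$ for all $j$, then
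\begin{equation}\label{dw}
w_n-w_{n-1}=-\partial_t\ell_n-\partial_{t'}\ell_{n-1}+O(1/v).
\end{equation}

\textup{(ii)} Suppose that $o(v)$ of the functions $\ell_n,R_n$, with indices within $O(v)$ of $N_j$, are replaced by those of another admissible configuration, or by convex combinations of the two. Then, within $O(v)$ indices of $N_j$, the times change by $o(1)$ and the speeds by $o(v)$.
\end{lemma}

\begin{proof}
By (A1) we have $\ell_n\ge c$, so a minimiser exists. Put $s_n=\sin^2x_n+\sin^2x_{n+1}$. Outside the zones, $|2-\ell_n|$ and the first two time derivatives of $\ell_n$ are at most $Cs_n$. In the zones these derivatives are at most $C_q$ and $C_q/\eta$, respectively. By (A2) and (A3), $\sum s_n\le C\theta v$ between $N_{j-1}$ and $N_j$.

\emph{Speeds.} At an index that enters no constraint,
\[
\tfrac12(w_n^2-w_{n-1}^2)+w_n\partial_t\ell_n+w_{n-1}\partial_{t'}\ell_{n-1}=O(1).
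\]
This gives \eqref{dw} as soon as one of the two speeds is at least of order $v$.

The steps contained in $[N_{j-1},N_j]$ have total length $vT+O(v)$ and total duration at most $T$. Their largest speed $W$ is therefore at least $v(1-o(1))$. At most $C\eta W$ of these collisions lie in the zones. Starting from the fastest step, we find that the total variation of $w_n$ over these steps is at most
\[
C\theta v+C_q\eta W+O(T)\le C\theta W .
\]

Now suppose that $N_j=n+\xi$ with $0<\xi<1$. The Lagrange multiplier acts on $t_n$ and $t_{n+1}$ with weights $1-\xi$ and $\xi$. Eliminating it gives
\[
w_n^2+O(w_n)=\xi\bigl(w_{n-1}^2+O(w_{n-1})\bigr)+(1-\xi)\bigl(w_{n+1}^2+O(w_{n+1})\bigr).
\]
So this step also lasts only $O(1/v)$, and the mean speed between $N_{j-1}$ and $N_j$ is $v(1+o(1))$. The gap takes up all but $O(1)$ of the time, and $w_n$ varies over it by $O(T)=o(v)$. This proves (i) for every minimiser.

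\emph{Convexity.} All minimisers lie in a convex set of the form $c/v\le\Delta t_n\le C/v$. On this set consider a variation $\xi_n$ of the times with $\xi(N_j)=0$ for all $j$. Then
\begin{align*}
d^2h_n&=\frac{(d\ell_n-w_n\Delta\xi_n)^2}{\Delta t_n}+w_n\,d^2\ell_n+d^2(\Delta t_nR_n)\\
&\ge cv^3(\Delta\xi_n)^2-\bigl(vB_n+O(1/v)\bigr)(\xi_n^2+\xi_{n+1}^2),
\end{align*}
where $B_n=Cs_n$ outside the zones and $B_n=C_q/\eta$ inside them.

Let $m_n$ be $2$ plus the distance from $n$ to the nearest $N_j$. By the Cauchy--Schwarz inequality, $\xi_n^2$ and $\xi_{n+1}^2$ are at most $m_n\sum(\Delta\xi_i)^2$, with the sum taken over the adjacent steps. In a zone, $m_n\le C\eta v$. So, between $N_{j-1}$ and $N_j$,
\[
\sum m_n\bigl(vB_n+O(1/v)\bigr)\le C\theta v^3+C_q\eta v^3+O(vT^2).
\]
By the choice of $\theta$ and $\eta$, we obtain $d^2A\ge c\sum v^3(\Delta\xi_n)^2$. This proves uniqueness.

\emph{Stability.} The arguments above apply unchanged to the convex combinations in (ii). Changing $L=o(v)$ terms changes $A$ by $O(Lv)$ on the convex set. The difference $\xi$ of the two minimisers therefore satisfies $\sum(\Delta\xi_n)^2=O(L/v^2)$ near $N_j$.

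It follows that $\xi_n=O(\sqrt{L/v})$, and that the squares of the speed differences have sum $O(Lv^2)$. On either side of $N_j$ the speed difference varies by $O(1)$ per step, so it is $O((Lv^2)^{1/3})=o(v)$. The step containing $N_j$ is covered by the formula for $w_n^2$ above.
\end{proof}

In particular, $\hat A$ is continuous, and $\partial_{x_n}\hat A=\partial_{x_n}A$ at the minimiser. By (i), the ends of each block occur within time $C\theta$ of a maximum of $e$. For small $\theta$, the eccentricity there exceeds $e_*$ by a definite amount.

Define the phase of the $j$-th resonance crossing by
\[
\Phi_j=\min_{N_j\le s\le N_j+\eta v_j}\{\psi(s)-\omega(s-\bar N_j)\}-\pi k_j .
\]
Let $\chi$ be the continuous function with $\chi(y+\omega)=\chi(y)+1$ that vanishes on $[\beta,\omega-\beta]$ and is linear on $[-\beta,\beta]$. We maximise
\begin{equation}\label{F}
\mathcal F(x,N)=\hat A(x,N)+\sum_{j=1}^J\Bigl(\pi\mu_*v_j\,(k_{j+1}-k_j)-\beta^2v_j\sqrt{\eps_j}\;|\chi(\Phi_j-y_j^*)|\Bigr)
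\end{equation}
over admissible configurations. The numbers $y_j^*\in[0,\omega)$ are chosen in Section 4.2, and Section 4.1 holds for any choice. We call the two terms in the sum the \emph{reward} and the \emph{penalty}. A maximiser exists by compactness.

\section{Maximising configurations}

\subsection{The constraints are inactive}

\begin{lemma}\label{shift}
For small $\beta$, a maximiser satisfies \textup{(A4)} strictly.
\end{lemma}

\begin{proof}
By (A1), $|\Phi_j+\omega(N_j-\bar N_j)|\le2\pi v$. Suppose that $N_j=\bar N_j+3qv$; the other case is symmetric. Then $\Phi_j\le-\pi v$.

Delete one term in the middle of the gap before $I_j$, repeat one in the middle of the gap after it, and lower $N_j$ by $1$. The new configuration is admissible and has the same reward. The phase $\Phi_j$ increases by $\omega$, so the penalty drops by $\beta^2v\sqrt\eps$.

It remains to compare the values of $\hat A$. In a gap, with steps of duration of order $1/v$, the action is $\sum2/\Delta t_n+o(1)$. For $n'$ steps of total duration $T'$, this is at least $2n'^2/T'+o(1)$, with equality for equal steps. In the two gaps concerned, $2n'/T'=v_j(1+O(1/T))$.

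Take the minimising times of the new configuration. Use them for the old one, except that the two gaps are divided into equal steps. This changes the action by at most
\[
\frac{4n_1'}{T_1'}-\frac{4n_2'}{T_2'}+O(1)=O(v/T)=O(\beta^3v\sqrt\eps),
\]
where the subscripts refer to the two gaps. Thus the new $\hat A$ is at least the old one minus $O(\beta^3v\sqrt\eps)$. So $\mathcal F$ has increased, which is a contradiction.
\end{proof}

\begin{lemma}\label{adiab}
For a maximiser and $n\in I_j$, put $\mu_n=\mu_*v_j/w_n$. Then
\[
\mu_n=\mu(e(t_n))+o(1),\qquad D(\varphi_n,\varphi_{n+1})=o(1),
\]
where $D$ is taken with the parameters $\mu_n$ and $e(t_n)$.
\end{lemma}

\begin{proof}
\emph{Step 1: local limits are calibrated.} Consider maximisers with $\beta\to0$, and indices $n\in I_j$ satisfying two conditions:
\begin{itemize}
\item the value of $\nu$ corresponding to $(\mu_n,e(t_n))$ is at most $\nu_1$;
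\item $w_{n+i}/w_n\to1$ for each fixed $i$, which is automatic when $|n-N_j|\to\infty$.
\end{itemize}
Pass to a subsequence along which $\mu_n\to\mu$ and $t_n-\tau_j$ converges. After a translation by a multiple of $\pi$, we may also assume $x_{n+i}\to\bar x_i$. We claim that $\bar x$ is calibrated for the limiting ellipse, whose boundary we parametrise by $x$.

Replace a bounded stretch of $x$ by another one, and translate all later terms by a multiple of $\pi$, keeping the configuration admissible. Interpolate linearly between the old and new functions $\ell_i,R_i$, and differentiate the minimum along this path. By Lemma \ref{time}(ii), $\hat A$ changes by $w_n$ times the change of $\sum\ell_i$, up to $o(v)$. The reward changes by $w_n\mu_n$ times the change of $\sum(x_{i+1}-x_i)$. The penalty changes by $o(v)$. Since $S_\mu-\mu x$ is $\pi$-periodic in $x$, no such replacement decreases $\sum D(\bar x_i,\bar x_{i+1})$.

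First replace a long stretch by a calibrated one, flanked on each side by $M$ equal multiples of $\pi$. The four junctions need increments of at most $\pi/2$. No $M$ consecutive indices meet both the old part and the calibrated part, so (A2) is preserved. Near an end of $I_j$ we have $\mu=\mu_*<2e/\pi$, so the calibrated stretch lies on the axis and respects (A3). Only the four junctions contribute to $\sum D$. Hence $\sum_{i\in\Z}D(\bar x_i,\bar x_{i+1})<\infty$, and the terms tend to zero at both ends.

Next, for large $L$, join $\bar x_{-L}$ to $\bar x_L$ modulo $\pi$ in $2L$ steps, with $\sum D\to0$.
\begin{itemize}
\item If $\mu>2e/\pi$, spread the mismatch evenly in the angle variable. The cost is $O(1/L)$.
\item If $\mu=2e/\pi$, follow $f_0$ forwards from one point and backwards from the other. Join the two orbits at an index where both are within $O(L^{-1/2})$ of $\pi\Z$.
\item If $\mu<2e/\pi$, both points are close to $\pi\Z$, and we join them along the axis.
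\end{itemize}
These stretches and their junctions with $\bar x$ are nearly calibrated, so they satisfy (A1) and (A2) with room to spare. It follows that $\sum D(\bar x_i,\bar x_{i+1})=0$.

\emph{Step 2: an adiabatic invariant.} Put $\mathcal J_n=w_n\alpha(\mu_n,e(t_n))$. Consider $L$ consecutive steps to which Step 1 applies, with $L$ large and fixed. By \eqref{dw} and Lemma \ref{cal}, the increments of $w$ and $wt$, with the factor $w$ frozen in the latter, are
\[
\Delta w=-L\alpha_e\dot e+\text{error},\qquad w\Delta t=L(\alpha-\mu\alpha_\mu)+\text{error}.
\]
The errors divided by $L$ are as small as we wish if $L$ is large and then $\beta$ is small. The additional terms of $\partial_t\ell$ coming from $\zeta$ telescope along a billiard orbit. The leading terms cancel in
\[
(\alpha-\mu\alpha_\mu)\Delta w+w\alpha_e\dot e\,\Delta t,
\]
which is the increment of $\mathcal J$ to first order. So $\mathcal J$ changes by $o(v)$ over $O(v)$ such steps.

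At both ends of $I_j$ we have $\mathcal J=2v(1+o(1))$. Move from either end towards $N_j$ for as long as $\nu\le\nu_1$. By \eqref{ad} we get $\mu_n=\mu(e(t_n))+o(1)$, so $\nu\le\nu_1/2+o(1)$, and we do reach $N_j$. The speeds obtained there from the two sides agree up to $o(v)$. Hence Step 1 applies near $N_j$ as well, and the lemma follows.
\end{proof}

\begin{lemma}\label{inact}
For small $\beta$, a maximiser satisfies \textup{(A1)} and \textup{(A2)} strictly. The inequality in \textup{(A3)} holds strictly in each gap and at the neighbouring indices of the blocks.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma \ref{adiab} and choice 1.

Extend the $j$-th gap by $cv$ indices into each adjacent block, staying where $e-e_*$ is bounded below by a positive constant. There $u_n=x_n-\pi k_j$ is $o(1)$ by Lemma \ref{adiab}, and the penalty does not depend on $x_n$. By symmetry, $\partial_{x_n}A$ vanishes on the axis for all collision times. Expanding $\ell$ therefore gives
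\[
\partial_{x_n}\hat A=-w_n\Bigl[(1+e^2+o(1))u_n-\bigl(\tfrac12b^2+o(1)\bigr)u_{n-1}-\bigl(\tfrac12b^2+o(1)\bigr)u_{n+1}\Bigr].
\]
Decreasing $|u_n|$ is allowed, so $u_n\partial_{x_n}\hat A\ge0$. Hence $|u_n|\le(1-c)\max(|u_{n-1}|,|u_{n+1}|)$. It follows that $|u_n|\le(1-c)^{cv}<v^{-2}$ in the gap and next to it.
\end{proof}

\subsection{Passage through the resonance}

Consider an admissible configuration with its minimising times. Put
\[
y_n=\psi_n-n\omega,\qquad d_n=y_{n+1}-y_n .
\]
Suppose that on some stretch $t_n=\tau_j+\eta+o(1)$, $w_n=w(1+o(1))$ and $d_n=o(1)$. There $\psi$ is the angle variable of the resonant curve at the current time. Let $S$ and $D$ refer to that curve, and write $D_n=D(\psi_n,\psi_{n+1};t_n)$. Then
\[
\ell_n=\alpha(t_n)-S(\psi_{n+1},t_n)+S(\psi_n,t_n)-D_n+\Delta t_n\,\ell^{(1)}_n+\delta\,\ell^{(2)}_n ,
\]
with $C^1$ functions $\ell^{(1)},\ell^{(2)}$. We have $\partial_{\psi_n}A=w_{n-1}\partial_{\psi'}\ell_{n-1}+w_n\partial_\psi\ell_n+O(1/v)$. Substituting the expansion and using \eqref{dw}, we obtain
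\begin{equation}\label{force}
\partial_{\psi_n}\hat A=-w_{n-1}\partial_2D_{n-1}-w_n\partial_1D_n+Z_1(\psi_n)+w\delta Z_2(\psi_n)+o(v\eps).
\end{equation}
Here $Z_1,Z_2$ are smooth $\pi$-periodic functions determined by the table at time $t_r$. Let $\bar Z_i(y)=q^{-1}\sum_{n<q}Z_i(y+n\omega)$. Appendix A shows that
\begin{equation}\label{Z}
\bar Z_1=c_1+c_2\Sigma,\qquad \bar Z_2=c_3\Sigma',\qquad c_2c_3\ne0 .
\end{equation}
For $z\in[-1,1]$ set
\[
F_z=-(1-|z|)\,\frac{\mu(e(t_r))}{\mu_*}\,\bar Z_1-z\bar Z_2 .
\]
A periodic solution of a nontrivial linear equation of order at most one with constant coefficients and constant right side is constant. So, by Lemma \ref{res}, no $F_z$ is constant.

Let $G_z'=F_z$. Call $Y:\mathbb R\to\mathbb R$ \emph{minimal} if it minimises
\[
\mathcal L(Y)=\int\bigl(\tfrac12\bar k\,Y'^2+G_z(Y)\bigr)\,ds
\]
under compactly supported variations. Call $y$ \emph{forbidden} for $z$ if no minimal $Y$ has $\min Y=Y(0)=y$.

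\begin{lemma}\label{forb}
Every $z$ has a forbidden value, and the set of forbidden pairs $(z,y)$ is open.
\end{lemma}

\begin{proof}
A minimal $Y$ with $\min Y=Y(0)=y$ is the solution $Y_y$ of $\bar kY''=F_z(Y)$ with $Y(0)=y$ and $Y'(0)=0$. Limits of minimal solutions are minimal, which gives openness.

Suppose that no value is forbidden. Then $F_z\ge0$. The solutions $Y_y$ are even, and distinct minimal solutions meet at most once. Hence the $Y_y$ never meet.

If $F_z(y_0)=0$, take $y<y_0$ with $F_z(y)>0$. Then $Y_y$ is convex and unbounded, so it meets the constant solution $y_0$. This is impossible, so $F_z>0$.

The function $W=(G_z^{-1})'$ is then smooth, periodic and not constant. Put $E=G_z(y)$. The time that $Y_y$ takes to reach the level $G_z=H$ is proportional to
\[
\int_0^{H-E}W(E+u)\,u^{-1/2}\,du ,
\]
and it decreases with $E$ because the solutions are ordered. Let $\tilde W$ be $W$ minus its mean. Compare two values of $E$ and let $H\to\infty$. The contribution of the mean disappears, so $\int_0^\infty\tilde W(E+u)u^{-1/2}du$ is nonincreasing in $E$. It is also periodic, and hence constant. But its Fourier coefficients are nonzero multiples of those of $\tilde W$, a contradiction.
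\end{proof}

Cover $[-1,1]$ by finitely many closed intervals, each of which has a common forbidden value in $[0,\omega)$. In \eqref{F}, let $y_j^*$ be the value attached to an interval containing $\delta/\eps_j$.

\begin{lemma}\label{wall}
For small $\beta$, a maximiser has $\operatorname{dist}(\Phi_j-y_j^*,\omega\Z)>\beta$ for every $j$.
\end{lemma}

\begin{proof}
Suppose that this fails along a sequence with $\beta\to0$. We may assume that $y_j^*=y^*$ is fixed and that $\delta/\eps\to z$, with $y^*$ forbidden for $z$.

\emph{The limiting profile.} The indices entering $\Phi_j$ cover the times from $\tau_j$ to approximately $\tau_j+2\eta$. By Lemma \ref{adiab} and choice 3, $d_n<0$ before the time $\tau_j+\eta-o(1)$, and $d_n>0$ after the time $\tau_j+\eta+o(1)$. So the minimum is attained at an integer $n_0$ with
\[
t_{n_0}=\tau_j+\eta+o(1),\qquad d_{n_0-1}\le0\le d_{n_0}.
\]
Put $w=w_{n_0}$. On each window $|n-n_0|\le L\eps^{-1/2}$, with $L$ fixed, the assumptions behind \eqref{force} hold. Such a window contains $o(v)$ indices.

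The constraints are inactive, and $\Phi_j$ is $1$-Lipschitz in $\psi$ for the supremum norm. Maximality therefore gives
\[
\sum_n|\partial_{\psi_n}\hat A|\le\beta v\sqrt\eps
\]
on the window. Let $\nu_n$ be the integral \eqref{nu} of the pair $(\psi_n,\psi_{n+1})$ for the ellipse frozen at time $t_n$. Then
\[
\nu_n-\nu_{n-1}=O\bigl(\eps+|\partial_{\psi_n}\hat A|/v\bigr).
\]
The difference between $\nu_n$ and its resonant value at time $t_n$ has the sign and the order of $d_n$. It changes sign at $n_0$, so $d_n=O(\sqrt\eps)$ on each window, with a constant depending on $L$.

After subtracting a multiple of $\omega$ and passing to a subsequence, $y(n_0+s/\sqrt\eps)$ thus converges locally uniformly to a locally Lipschitz function $Y(s)$. It satisfies $\min Y=Y(0)=y^*$. We show that $Y$ is minimal, which is the required contradiction.

\emph{A competitor.} Let $\tilde Y$ be locally Lipschitz and equal to $Y$ outside $[-L,L]$. We define $\tilde y$ on the window as follows. At every $q$-th index, sample $\tilde Y$, with an affine correction of size $o(1)$ so that $\tilde y=y$ at the two ends. Divide each increment among its $q$ steps in proportion to $1/k$.

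Lemma \ref{res} gives the first of the following estimates, in which $D$ is frozen at time $t_r$:
\begin{equation}\label{kin}
\eps^{-1/2}\sum D(\tilde\psi_n,\tilde\psi_{n+1})\le\int_{-L}^L\tfrac12\bar k\tilde Y'^2+o(1),\qquad
\eps^{-1/2}\sum D(\psi_n,\psi_{n+1})\ge\int_{-L}^L\tfrac12\bar kY'^2-o(1).
\end{equation}
The second follows from $\sum k_nd_n^2\ge(\sum d_n)^2/\sum k_n^{-1}$ on groups of $q$ steps, together with weak lower semicontinuity.

Put $\xi=\tilde y-y$, so that $\xi_n=O(1)$ and $\Delta\xi_n=O(\sqrt\eps)$. The configurations $y+\lambda\xi$, $0\le\lambda\le1$, are nearly calibrated on the window and therefore admissible. By Lemma \ref{time}(ii), formula \eqref{force} applies to all of them with the same $w$. Multiply it by $\xi_n$, sum over $n$, and integrate in $\lambda$.

The terms containing $D$ regroup into $-\sum w_n(\partial_1D_n\,\xi_n+\partial_2D_n\,\xi_{n+1})$. Since $D$ vanishes to second order at $d=0$, each bracket is $O(\eps)$. It changes by $o(\eps)$ if the time is frozen at $t_r$. These terms therefore integrate to $-w$ times the difference of the two sums in \eqref{kin}, up to $o(v\sqrt\eps)$.

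The terms containing $Z_i$ form Riemann sums, and $1/(w\eps)\to(1-|z|)\mu(e(t_r))/\mu_*$. Altogether,
\[
\hat A(\tilde y)-\hat A(y)\ge w\sqrt\eps\,\bigl(\mathcal L(Y)-\mathcal L(\tilde Y)-o(1)\bigr),
\]
with the integrals taken over $[-L,L]$. The reward is unchanged, and the penalty changes by $O(\beta v\sqrt\eps)$. Maximality gives $\mathcal L(Y)\le\mathcal L(\tilde Y)$.
\end{proof}

\section{Energy growth}

\subsection{Variable eccentricity}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $\beta$ so small that all the lemmas above hold, and put $\delta_0=\beta^{10}/2$. Take $v_1\ge2\beta^{-10}$ and a maximiser of $\mathcal F$.

By Lemmas \ref{shift} and \ref{inact}, small changes of the $N_j$ and of the interior terms $x_n$ are admissible. By Lemma \ref{wall}, they alter neither the reward nor the penalty. So the configuration is a local maximum of $\hat A$, and $\partial_{x_n}A=0$.

Let $\lambda_j$ be the multiplier of the constraint $t(N_j)=\tau_j$. The one-sided derivatives of $\hat A$ in $N_j$ are $-\lambda_jt'(N_j\pm0)$, and both slopes $t'$ are positive. At a maximum this forces $\lambda_j=0$. Hence $\partial_{t_n}A=0$ at every interior index, and we have a billiard trajectory.

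Its speeds satisfy $|w_n/v_j-1|\le C\theta$ between $\tau_{j-1}$ and $\tau_j$, for all $j\le J+1$. Let $J\to\infty$ and take a diagonal subsequence. This gives an infinite trajectory with the same bounds.

Let $v(t)$ be piecewise linear with $v(\tau_{j-1})=v_j$. Its slope is $v_j/T_j^2\ge\frac14\beta^6v_j\eps_j$. So, for some $c'>0$,
\[
\dot v\ge c'(1+|\delta|v),\qquad\text{and hence}\qquad v(\tau_0+t)\ge(v_1+c't)\exp(c'|\delta|t/2).
\]
The physical speed is comparable to $v$, and the physical time is comparable to $t$. The first gap lasts for many periods, so we can place the physical time origin near its beginning. The speed there is $v_1(1+o(1))$, and a suitable choice of $v_1$ gives $\mathcal E_0/2\le\mathcal E(0)\le\mathcal E_0$.
\end{proof}

\subsection{Constant eccentricity}

We now assume the hypotheses of Theorem \ref{T2}. Put $Q=(x,y)/a$ and $\sigma=\int dt/a^2$, and let primes denote $d/d\sigma$. The particle then moves in the fixed ellipse of Section 2, with the usual reflection law and
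\[
Q'=P,\qquad P'=-\kappa(\sigma)Q,\qquad \kappa=a^3\ddot a .
\]
Choose the origin of $\sigma$ so that $\kappa'(\sigma)=\kappa_0\sigma^m(1+O(\sigma))$, with $\kappa_0>0$ and $m$ odd. The functions
\[
I=e^2(P_2^2+\kappa Q_2^2)-(Q\times P)^2,\qquad \mathcal H=\tfrac12|P|^2+\tfrac12\kappa\,(|Q|^2-\tfrac13)
\]
are preserved by reflections. Between reflections,
\begin{equation}\label{IH}
I'=e^2\kappa'Q_2^2,\qquad \mathcal H'=\tfrac12\kappa'\,(|Q|^2-\tfrac13).
\end{equation}

Let $B$ be the collision map, with $\varphi$ taken modulo $\pi$. Let $\Lambda$ be the high-speed part of the cylinder of motions along the major axis. We use three known facts.

\begin{enumerate}
\item[(a)] The map $B|_\Lambda$ is the area-preserving Fermi--Ulam map. It has invariant curves at all high speeds \cite{LL}; see also \cite[Section 4.1]{DFT}. They confine the speed $|P|$ of each orbit to within a factor $2$. In particular, recurrent points are dense in $\Lambda$.
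\item[(b)] The cylinder $\Lambda$ is normally hyperbolic, uniformly after rescaling the speed \cite[Section 3.2]{DFT}. Its stable and unstable manifolds are hypersurfaces, smoothly foliated by the curves $W^{ss}(z)$ and $W^{uu}(z)$, $z\in\Lambda$.
\item[(c)] The inclination lemma \cite[Theorems 1 and 2]{Sa}: if a $C^1$ arc crosses $W^s(\Lambda)$ transversally at a point of $W^{ss}(z)$, then its $n$-th image contains arcs whose distance to $W^{uu}_{\rm loc}(B^nz)$ tends to zero. The lemma is stated there for closed manifolds. Its proof only uses a neighbourhood of the orbit of $z$, which here lies in a compact annulus.
\end{enumerate}

Put $\Omega=\log\frac{1+e}{1-e}$. The separatrix orbit centred at $s\in\mathbb R$ is given by $\log\tan(\varphi_n/2)=\Omega(n-s)$. Appendix B computes the following integrals along it, with respect to arc length:
\begin{equation}\label{g}
\int Q_2^2=g(s):=\frac{2b^2}3\sum_{n\in\Z}\sech^2\Omega(n-s),\qquad \int\bigl(|Q|^2-\tfrac13\bigr)=\frac23eb^2 .
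\end{equation}
The second integral is summed chord by chord. The function $g$ is a constant plus a positive multiple of $\dn^2(2Ks)$, for a suitable modulus; see \cite[Section 4.3]{DFT}. So $g$ is even, $1$-periodic and strictly decreasing on $[0,\frac12]$.

Call a point of $\Lambda$ with speed $v$ \emph{central} if $|\sigma|<10/v$ modulo the period. Every orbit in $\Lambda$ has central points.

\begin{lemma}\label{two}
Let $z$ be central, with large speed $v$. There is a compact arc in $W^{uu}(z)$ with the following property. Every sufficiently $C^0$-close arc meets $W^{ss}(z')$ for some $z'$ whose orbit has a central point at which $\mathcal H>\mathcal H(z)+v^{-m-2}$.
\end{lemma}

\begin{proof}
Here $o(1)$ refers to $v\to\infty$. Put $L=\log v$, $\nu=-I/v^2$ and $p=(L/v)^m$. We follow orbits for $|n|\le K_0L$, where $K_0$ is a large constant and $z$ has index $0$. In this range
\begin{equation}\label{kap}
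\kappa'=O(p),\qquad\kappa''=O(pv/L),\qquad\kappa'''=O(pv^2/L^2).
\end{equation}
The speed is $v(1+O(v^{-2}))$. Flights differ from chords by $O(v^{-2})$, and the resulting errors in $\varphi$ vanish on the axis. So, near the separatrix and for $\nu_n\ge0$,
\begin{equation}\label{step}
\varphi_{n+1}=f_{\nu_n}(\varphi_n)+O\Bigl(v^{-2}\sqrt{\nu_n+\sin^2\varphi_n}\Bigr).
\end{equation}

\emph{First pulse.} On $W^{uu}(z)$ we have $I\to0$ in the past. While the orbit leaves the axis, \eqref{IH} gives $\nu_n=O(v^{-3}\sin^2\varphi_n)$, so \eqref{step} holds with $0$ in place of $\nu_n$. Thus
\[
\log\tan(\varphi_n/2)=\Omega(n-s_1)+o(1)
\]
until any bounded number of steps after $s_1$. Here $s_1$ is a continuous parameter on the branch $\varphi>0$ of $W^{uu}(z)$. Write
\[
s_1=-\xi\,(m+3)L/\Omega,\qquad \xi_0\le\xi\le\tfrac12 ,
\]
where $\xi_0>0$ is fixed so that $2\xi_0^m\max g<(1-\xi_0)^m\min g$. The pulse occurs at time $\sigma_1=2s_1/v+O(1/v)$. By \eqref{IH} and \eqref{g}, it raises $\nu$ to $\nu^+(1+o(1))$, where
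\[
\nu^+=e^2v^{-3}|\kappa'(\sigma_1)|\,g(s_1).
\]

\emph{Passage near the axis.} Consider $\pi/2\le\varphi\le3\pi/2$. In the coordinate $U=e\int d\varphi/\sqrt{\nu^++e^2\sin^2\varphi}$, this interval has length $\log(16e^2/\nu^+)+o(1)$. The map $f_{\nu^+}$ is a translation by $\Omega+O(\nu^+)$.

As long as $\nu_n/\nu^+\in[\frac12,2]$, the quantity $\nu^++\sin^2\varphi_n$ first decreases and then increases geometrically. Also, $\nu_n$ changes at each step by $O(\nu^+)$ times this quantity. By induction, throughout the passage,
\[
\nu_n=\nu^+\bigl(1+o(1)+O(\sin^2\varphi_n)\bigr).
\]
By \eqref{step}, the error in $U$ at step $n$ is $O\bigl(v^{-2}+|\nu_n-\nu^+|/(\nu^++\sin^2\varphi_n)\bigr)$. These errors have sum $o(1)$. So there is a second pulse, centred at
\begin{equation}\label{s2}
s_2=s_1+\Omega^{-1}\log(16e^2/\nu^+)+o(1)=(1-\xi+o(1))(m+3)L/\Omega ,
\end{equation}
at time $\sigma_2=2s_2/v+O(1/v)$.

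\emph{Return to the stable manifold.} Follow the orbit until $\varphi$ first comes within a small fixed distance $r$ of $2\pi$. At that moment $\nu$ is a fixed positive multiple of
\begin{equation}\label{side}
v^{-3}p\,\bigl[\xi^mg(s_1)-(1-\xi)^mg(s_2)+O(r^2)+o(1)\bigr].
\end{equation}
On $W^s_{\rm loc}(\Lambda)$ we have $I\to0$ in the future, so there $\nu=O(r^2v^{-3}p)$. With the other coordinates fixed, $\nu$ is monotone in the tangential velocity. Hence, for small $r$, a definite sign of the bracket determines the side of $W^s_{\rm loc}(\Lambda)$ on which the orbit lies. The bracket is negative at $\xi=\xi_0$.

Now let $s_1$ run over an interval of length one, which changes $\xi$ by $o(1)$. By \eqref{s2},
\[
s_2=s_1+\varpi-\Omega^{-1}\log g(s_1)+o(1),
\]
with $\varpi$ independent of $s_1$. We claim that for each $\varpi$ there is an $s$ with
\[
g\bigl(s+\varpi-\Omega^{-1}\log g(s)\bigr)<g(s).
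\]
If $\varpi-\Omega^{-1}\log g(0)\notin\Z$, take $s=0$. Otherwise take a small $s>0$. The argument on the left is then congruent to $s+\Omega^{-1}\log(g(0)/g(s))$, which lies in $(s,\frac12)$.

By compactness in $\varpi$ modulo $1$, we can arrange $g(s_2)/g(s_1)\le1-c$, with $c>0$ independent of $v$. So there is a fixed $\xi_1<\frac12$ such that the bracket in \eqref{side} is positive, and bounded away from zero, at some point with $\xi=\xi_1+o(1)$.

Take the arc between this point and the point with $\xi=\xi_0$. Lying on a given side of $W^s_{\rm loc}(\Lambda)$ is an open condition, preserved by iteration near $\Lambda$. So this arc meets $W^s(\Lambda)$ after two pulses, and so does every nearby arc. By compactness, it suffices to estimate the gain on the arc itself.

\emph{Gain.} Integrate the second equation in \eqref{IH} over a flight, expanding $\kappa'$ about its midpoint. The integral of $|Q|^2-\frac13$ over a chord and its first moment are both $O(\sin^2\varphi_n+\sin^2\varphi_{n+1})$. These quantities have bounded sum along our orbit. By \eqref{kap}, the first-order terms contribute $O(p/(vL))$ in total. The remainder is $O(p/(vL^2))$ per flight. Hence, by \eqref{g}, over $|n|\le K_0L$ the function $\mathcal H$ increases by
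\[
\frac{eb^2}{3v}\bigl(\kappa'(\sigma_1)+\kappa'(\sigma_2)\bigr)+o(p/v)\ge c\,p/v .
\]
The inequality holds because $\xi\le\xi_1+o(1)$ and $\xi_1<\frac12$.

The same expansion shows that $\mathcal H$ varies by $o(p/v)$ along orbits in $\Lambda$ over this range. If $K_0$ is large, then at its two ends our orbit is within $v^{-m-5}$ of the orbits of $z$ and $z'$, in rescaled coordinates. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose that an open set $\mathcal U$ contains a point of a leaf $W^{ss}(z_0)$. Suppose also that the orbit of $z_0$ has a central point $z$ with $\mathcal H(z)>H$, where $H$ is large. The projection along the leaves is open, so by (a) we may assume that $z$ is recurrent.

Take a short arc in $\mathcal U$ through our point, transverse to $W^s(\Lambda)$. By (c) and recurrence, its images contain arcs converging to any given compact piece of $W^{uu}(z)$. Lemma \ref{two} then gives a new point of $\mathcal U\cap W^s(\Lambda)$ with the same property, with $H$ replaced by $H+v^{-m-2}$. Once it has arrived near the orbit of $z$, the new orbit stays near that orbit until its two pulses.

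Follow the new orbit until it is close to $\Lambda$ again. Choose a ball around its initial point, with closure in $\mathcal U$, all of whose orbits stay close to it up to that time. Repeat the construction with this ball in place of $\mathcal U$.

The increments of $H$ are bounded below while $H$ is bounded, so $H\to\infty$. By (a), during each stage the speed is at least a fixed multiple of $\sqrt H$. A point in the intersection of the nested closed balls therefore has $|P|\to\infty$, and hence $\mathcal E\to\infty$.
\end{proof}

\appendix

\section{Computation of the resonant force}

We prove \eqref{Z}. Take $\psi_n=y+n\omega$, put $\mathsf b=\sqrt{b^2-\nu}$ on the resonant curve, and sum over $0\le n<q$. Below, ``constant'' means independent of $y$. By Lemma \ref{cal}, both $\sum\ell_n$ and $\sum\partial_b\ell_n$ are constant.

To first order, a normal displacement $u$ of the boundary changes the perimeter by $2\sum u\sin\vartheta_n$. By \eqref{nu}, $\sin\vartheta=\mathsf b/|\gamma'|$. A change of $b$ corresponds to $u=\sin^2\varphi/|\gamma'|$. Hence
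\begin{equation}\label{const}
\sum\sin^2\varphi_n/|\gamma'(\varphi_n)|^2\quad\text{is constant.}
\end{equation}
A change of $\delta$ corresponds to $u=b\sin^4\varphi/|\gamma'|$. Using $|\gamma'|^2=b^2+e^2\sin^2\varphi$ and \eqref{const}, we get
\[
q\bar Z_2=\frac d{dy}\sum\frac{2b\mathsf b\sin^4\varphi_n}{|\gamma'(\varphi_n)|^2}=\frac{2b\mathsf b}{e^2}\,\Sigma'(y).
\]

To find $Z_1$, evaluate \eqref{force} on the same sequence with $\delta=0$, with times satisfying \eqref{dw}, and let $w\to\infty$. The terms containing $D$ vanish. Let $\nu_n^-$ and $\nu_n^+$ be the values of \eqref{nu} for the incoming and outgoing lines at the $n$-th collision, with respect to the ellipse at time $t_n$. Put $\mu_\nu=d\mu/d\nu>0$. Then $\partial_\nu\partial_\psi S=\mu_\nu$ and $\partial_\psi S=2\mu_\nu(|\gamma'|^2-\mathsf b^2)$. Therefore
\[
Z_1(\psi_n)/\mu_\nu=w(\nu_n^+-\nu_n^-)+2(|\gamma'|^2-\mathsf b^2)(w_n-w_{n-1})+o(1).
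\]

Along a flight, \eqref{nu} changes at the rate $2b\dot b\,p_2^2$, and $p_2^2\ell=b\,\partial_b\ell$. So $w\sum(\nu_{n+1}^--\nu_n^+)$ is constant up to $o(1)$.

Next, $\nu_n^+$ differs from the resonant value at time $t_n$ by $w^{-1}$ times a $\pi$-periodic function of $\psi_n$, up to $o(1/w)$. Also, $w(t_q-t_0)=\sum\ell_n+o(1)$. So $w(\nu_q^+-\nu_0^+)$ is constant up to $o(1)$. Subtracting, we see that the same holds for $w\sum(\nu_n^+-\nu_n^-)$ over a period.

Finally, \eqref{dw} gives $w_n-w_{n-1}=-2\dot b\,\mathsf b\sin^2\varphi_n/|\gamma'|^2+o(1)$. With \eqref{const} this yields
\[
q\bar Z_1=\text{const}-4\mu_\nu\,\dot b\,\mathsf b\,\Sigma(y).
\]
Since $\dot b(t_r)\ne0$, this proves \eqref{Z}.

\section{Integrals along the separatrix}

We prove \eqref{g}. Put
\[
X_n=\cos\varphi_n=-\tanh\Omega(n-s),\qquad Y_n=\sin\varphi_n=\sech\Omega(n-s),\qquad\Delta_n=X_n-X_{n+1},
\]
so that $\sum\Delta_n=2$. Lemma \ref{cal} gives $\ell_n=2-e\Delta_n$. The addition formulas give
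\begin{gather*}
Y_nY_{n+1}=\frac{b^2}{2e}\Delta_n,\qquad Y_n^2+Y_{n+1}^2=\frac{1+e^2}{e}\Delta_n-\Delta_n^2,\\
X_n^3-X_{n+1}^3=\Delta_n^3+3\Delta_n-\frac{3(1+e^2)}{2e}\Delta_n^2 .
\end{gather*}
Over the $n$-th chord,
\[
\int\bigl(|Q|^2-\tfrac13\bigr)=\ell_n\Bigl(\frac23-\frac{e^2}2(Y_n^2+Y_{n+1}^2)-\frac{\ell_n^2}6\Bigr)=\frac13\bigl(e\Delta_n-e^3(X_n^3-X_{n+1}^3)\bigr).
\]
The sum over $n$ is $\frac23eb^2$.

Likewise, $\int Q_2^2=\frac13b^2\ell_n(Y_n^2-Y_nY_{n+1}+Y_{n+1}^2)$ over the $n$-th chord. Sum over $n$ and eliminate $\sum\Delta_n^3$ by the third identity. The result is
\[
\frac{b^2}3\Bigl(\frac{2(1+e^2)}e-\sum\Delta_n^2\Bigr)=\frac{2b^2}3\sum Y_n^2 .
\]

\end{document}
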